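\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
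\DeclareMathOperator{\dv}{div}

\title{Moderate Deviation Principles and Cram\'er Asymptotics\\ for Strongly Interacting Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moderate deviations are studied for the empirical measure process of order $N=n^d$ Brownian particles on the $d$-dimensional torus. The particles interact through a mean field force and through a repulsive pair potential that acts at the interparticle distance $1/n$. The system is out of equilibrium and its law of large numbers is a nonlinear diffusion equation. The density is assumed to stay in the regime of strong spatial mixing, which for $d=1$ contains all densities. A moderate deviation principle in path space is proved for deviations of any size $\delta_n$ with $\max(N^{-1/2},n^{-2})\ll\delta_n\ll1$. This is the whole moderate range when $d\le4$, and the range is shown to be optimal when $d\ge5$. For $d\le3$, tail probabilities of linear statistics are shown to be Gaussian, with relative error tending to zero, in the full Cram\'er zone of $o(N^{1/6})$ standard deviations. A Gaussian concentration inequality holds in every dimension. The proofs rest on a Boltzmann--Gibbs principle with exponential moments, obtained without a spectral gap or a logarithmic Sobolev inequality for the dynamics.

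\medskip
\noindent{\bf AMS 2020 subject classifications:} 60F10, 60K35, 60J60, 82C22.

\noindent{\bf Keywords:} moderate deviations, Cram\'er asymptotics, interacting diffusions, hydrodynamic limits, Boltzmann--Gibbs principle, Gibbs point processes.
\end{abstract}

\section{Introduction}

For $n\in\mathbb N$ put $N=n^d$, and consider a collection of order $N$ particles on $\T=\R^d/\Z^d$ whose positions solve
\begin{equation}\label{sde}
dX_i=-n\sum_{j\ne i}\nabla V\big(n(X_i-X_j)\big)\,dt+b(X_i,\mu^n_t)\,dt+\sqrt2\,dW_i,
\qquad \mu^n_t=\frac1N\sum_i\delta_{X_i(t)}.
\end{equation}
The $W_i$ are independent Brownian motions, $V\ge0$ has compact support, and $b(x,\mu)=b_0(x)+\int\beta(x,y)\,\mu(dy)$.

When $V=0$ the particles are weakly interacting: any two of them exert a force of order $1/N$ on each other. For such systems the law of large numbers \cite{Sz}, the central limit theorem \cite{HM} and the large deviation principle (LDP) \cite{DG} are classical. The moderate deviation principle (MDP), which lies between the last two, was proved by Budhiraja and Wu \cite{BW}, and their paper is the starting point of this one. They compare controlled particles with independent nonlinear Markov processes and expand the coefficients as smooth functions of $\mu^n$. Later work, still in the mean field scaling, covers moderate deviations for multiscale systems \cite{BS} and Gaussian fluctuations for singular kernels \cite{DGR,WZ}.

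When $V\ne0$ the interaction is strong, and \eqref{sde} is a standard model of a colloidal suspension. A typical particle feels a bounded number of neighbours, each with a force of order $n$. Neighbours stay correlated in the limit, and the drift is no longer a smooth function of $\mu^n$ uniformly in $n$. The limit equation is
\begin{equation}\label{hydro}
\partial_t\rho=\Delta P(\rho)-\dv\big(\rho\,b(\cdot,\rho)\big),
\end{equation}
where $P$ is the thermodynamic pressure of the gas with potential $V$. Hydrodynamic limits of this type go back to Varadhan \cite{Va} and Olla and Varadhan \cite{OV}. Spohn \cite{Sp86} obtained Gaussian fluctuations in equilibrium at small activity.

Out of equilibrium, corrections to the hydrodynamic limit (see \cite[Conjecture II.3.6]{Sp91}) have been studied mainly on the lattice. Central limit theorems were proved by Chang and Yau \cite{CY} for the one-dimensional Ginzburg--Landau model, by Jara and Menezes \cite{JM} for weakly asymmetric exclusion in $d\le3$, and by Landim and Sethuraman \cite{LS} for gradient exclusion in $d\le3$. Moderate deviation principles are known for symmetric exclusion \cite{GQ}, weakly asymmetric exclusion \cite{Z1}, a reaction-diffusion model \cite{Z2}, and facilitated exclusion in equilibrium \cite{Z3}, among others. We know of no MDP for \eqref{sde} with $V\neq0$, and of none around a nonstationary solution of a nonlinear diffusion equation.

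To see what one should aim for, let $S_N$ be a sum of $N$ i.i.d.\ centered variables with unit variance and a finite exponential moment. Three statements describe its tails. First, $a\,S_N/\sqrt N$ satisfies an LDP with a quadratic rate function whenever
\begin{equation}\label{scale}
a=a(n)\to0\quad\text{and}\quad a(n)\sqrt N\to\infty .
\end{equation}
Second, by Cram\'er's theorem \cite{Cr}, the ratio of $\Pb(S_N\ge x\sqrt N)$ to the Gaussian tail tends to one for $0\le x=o(N^{1/6})$, and in general not beyond. Third, Bernstein's inequality gives a Gaussian bound that is valid for each $N$. We prove all three statements for \eqref{sde}. The MDP (Theorem~\ref{thm:mdp}) holds for all sequences \eqref{scale} when $d\le4$. When $d\ge5$ we identify exactly the sequences for which it holds for all profiles. Cram\'er's theorem (Theorem~\ref{thm:cramer}) holds in the same zone as for i.i.d.\ sums when $d\le3$. The concentration inequality (Theorem~\ref{thm:conc}) holds in every dimension. When $b=0$, the results apply on every time interval to every smooth positive initial profile with $\max\rho_0\int V<1$, and to every smooth positive profile if $d=1$.

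The main step is to replace the microscopic stress by a linear function of the density. This is the Boltzmann--Gibbs principle. We show that the time integral of the error, summed over all particles, has an exponential moment bounded by $e^{Cr_n}$, where
\begin{equation}\label{rn}
r_n=\max\big(n^{d/3},\,n^{d-2}\big).
\end{equation}
As in Yau's method \cite{Yau}, the process is compared with local Gibbs measures. From Jara and Menezes \cite{JM}, whose argument is the closest to ours, we take the idea of bounding the error by a flow, paid for by the Fisher information, and by products of block averages, paid for by the entropy (see also \cite{GJ}). Their reference measures are Bernoulli products. Here the reference measures are correlated and the occupation numbers are unbounded. Moreover, at moderate deviation costs the system can afford many dense clusters, which a single particle can hardly cross. We deal with the correlations by writing the stress as a divergence on configuration space, using strong spatial mixing alone. We deal with the clusters by building the flow on a random dyadic partition that avoids them. The entropy of the clusters pays for the extra cubes. Finally, exponential moments come from an $L^p$ estimate with a time-dependent exponent, a device due to Gross \cite{Gr}.

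Section~\ref{sec:main} states the conditions and the results. Section~\ref{sec:gibbs} collects estimates for Gibbs measures, and Section~\ref{sec:static} proves the key static inequality. The three theorems are proved in Section~\ref{sec:proofs}. The Appendix verifies the mixing condition for $d=1$ and proves the optimality of the range of scales.

\subsection{Notation and definitions}

Let $\T_n=\R^d/n\Z^d$. For a function $\phi$ on $\T$ we write $\phi^n(x)=\phi(x/n)$, $x\in\T_n$. Distances between points are taken in the maximum norm, $\Lambda_r(x)$ is the open cube with center $x$ and radius $r$, and a box is a product of intervals. We write $|\cdot|$ also for volume and cardinality.

A configuration $\eta=\sum_i\delta_{x_i}$ is a finite counting measure. We put $\eta(g)=\sum_ig(x_i)$, write $\eta\pm x$ for $\eta\pm\delta_x$, and set $D_xG(\eta)=G(\eta+x)-G(\eta)$. Expectation under a law $\psi$ is written $\psi[\,\cdot\,]$. For a probability density $h$ with respect to $\psi$, let $\Ent(h)=\psi[h\log h]$. The entropy inequality is the bound $\psi[hG]\le\Ent(h)+\log\psi[e^G]$.

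Let $(e_j)_{j\in\Z^d}$ be the real trigonometric orthonormal basis of $L^2(\T)$ and $\lan j\ran=1+|j|$. The Sobolev space $H^k$ has norm $\|\xi\|_{H^k}^2=\sum_j\lan j\ran^{2k}\xi(e_j)^2$. Random variables $\xi^n$ satisfy an LDP with speed $a^2(n)$ and rate function $I$ if $I$ has compact level sets and, for every Borel set $U$, all limit points of $a^2(n)\log\Pb(\xi^n\in U)$ lie between $-\inf_{U^\circ}I$ and $-\inf_{\bar U}I$.

Throughout, $n$ is large. The constants $C<\infty$ and $\gamma>0$ may change from line to line. They may depend on the data in Conditions~\ref{c1}--\ref{c3}, but not on $n$ or $t\in[0,T]$.

\section{Model and main results}\label{sec:main}

\subsection{Model and conditions}

\begin{condition}\label{c1}
$V\in C^3(\R^d)$ is even and nonnegative, vanishes outside $\Lambda_1(0)$, and $V(0)>0$. The functions $b_0\colon\T\to\R^d$ and $\beta\colon\T\times\T\to\R^d$ are smooth.
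\end{condition}

Let $\Hc(\eta)=\sum_{i<j}V(x_i-x_j)$. An activity is a bounded measurable function $z\ge0$, either on $\T_n$ or with bounded support in $\R^d$. Its Gibbs measure is the law on configurations defined by
\[
\psi[G]=\frac1Z\sum_{k\ge0}\frac1{k!}\int G(\eta)\,e^{-\Hc(\eta)}\prod_{i=1}^kz(x_i)\,dx_1\cdots dx_k,\qquad \eta=\sum_{i=1}^k\delta_{x_i}.
\]
We fix $z_*>0$ for which the following form of strong spatial mixing holds.

\begin{condition}\label{c2}
There are $C,\gamma>0$ with the following property. Let $\Lambda\subset\R^d$ be a box with sides at least $1$, and let $z,z'\le z_*$ be activities that agree within distance $r$ of $\Lambda$. Then the laws of $\eta|_\Lambda$ under their Gibbs measures are at total variation distance at most $C|\Lambda|e^{-\gamma r}$.
\end{condition}

For $\lambda\le\log z_*$, let $\varrho_n(\lambda)$ be the mean of $\eta(\T_n)/N$ under the Gibbs measure on $\T_n$ with constant activity $e^\lambda$. The next lemma is proved in Section~\ref{sec:corr}.

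\begin{lemma}\label{lem:thermo}
There is a smooth function $\varrho$ on $(-\infty,\log z_*]$ such that $|\varrho_n-\varrho|+|\varrho_n'-\varrho'|\le Ce^{-\gamma n}$. It satisfies $\varrho'>0$ and $\varrho(\lambda)\le e^\lambda\le\varrho(\lambda)\exp(\varrho(\lambda)\int V)$.
\end{lemma}

Put $\rho_*=\varrho(\log z_*)$. The pressure $P$ and the compressibility $\chi$ are defined on $(0,\rho_*)$ by
\[
P(\varrho(\lambda))=\int_{-\infty}^\lambda\varrho(s)\,ds,\qquad\chi(\varrho(\lambda))=\varrho'(\lambda),
\]
so that $P'(\rho)=\rho/\chi(\rho)>0$.

\begin{condition}\label{c3}
$\rho$ is a smooth solution of \eqref{hydro} on $[0,T]\times\T$ with values in $(0,\rho_*)$.
\end{condition}

Let $\lambda_t=\varrho^{-1}(\rho_t)$, and let $\psi_t$ be the Gibbs measure on $\T_n$ with activity $\exp(\lambda_t^n)$. We write $\eta_t=\sum_i\delta_{nX_i(t)}$ and start \eqref{sde} from local equilibrium: $\eta_0$ has law $\psi_0$ and is independent of the Brownian motions. The number of particles is thus random, and constant in time. Given this number, \eqref{sde} has Lipschitz coefficients and a unique strong solution.

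\begin{remark}\label{rem:cond}
(i) Michelen and Perkins \cite[Theorem 2]{MP} prove that Condition~\ref{c2} holds, even for all bounded measurable $\Lambda$, for every nonnegative potential of finite range and every $z_*<e/\Delta_V$. Here $\Delta_V\le\int(1-e^{-V})<\int V$ is their potential-weighted connective constant. One may therefore take $z_*=e/\int V$, and then $\rho_*\ge1/\int V$ by Lemma~\ref{lem:thermo}.

(ii) If $d=1$, Condition~\ref{c2} holds for every $z_*$ (Appendix~\ref{app:1d}). By Lemma~\ref{lem:thermo}, $\rho_*$ can then be taken arbitrarily large.

(iii) If $b=0$, the maximum principle and classical parabolic theory \cite{LSU} give Condition~\ref{c3} for every $T$ and every smooth $\rho_0$ with values in $(0,\rho_*)$.
\end{remark}

\subsection{Moderate deviations}

Conditions~\ref{c1}--\ref{c3} are assumed from now on. The linearization of \eqref{hydro} acts on test functions by
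\[
L(t)\phi=P'(\rho_t)\Delta\phi+b(\cdot,\rho_t)\cdot\nabla\phi+\int_\T\nabla\phi(y)\cdot\beta(y,\cdot)\,\rho_t(y)\,dy .
\]
Fix an integer $k\ge2d+5$. For $\xi\in\Cb([0,T]:H^{-k})$ define
\begin{equation}\label{rate}
I(\xi)=\inf_{f,g}\Big\{\frac12\int_\T f^2\,dx+\frac12\int_0^T\!\!\int_\T|g|^2\,dx\,dt\Big\},
\end{equation}
where $\inf\emptyset=\infty$ and the infimum is over all $f\in L^2(\T)$ and $g\in L^2([0,T]\times\T:\R^d)$ such that, for all smooth $\phi$ and all $t$,
\begin{equation}\label{control}
\xi_t(\phi)=\int_0^t\xi_s(L(s)\phi)\,ds+\int_\T\sqrt{\chi(\rho_0)}\,f\phi\,dx+\int_0^t\!\!\int_\T\sqrt{2\rho_s}\,g_s\cdot\nabla\phi\,dx\,ds .
\end{equation}

\begin{theorem}\label{thm:mdp}
Let $a(n)$ satisfy \eqref{scale} and let $\xi^n=a(n)\sqrt N(\mu^n-\rho)$.

(a) Suppose that
\begin{equation}\label{scale2}
a(n)\,n^{d/2-2}\to0,
\end{equation}
which is automatic if $d\le4$. Then $\{\xi^n\}$ satisfies an LDP in $\Cb([0,T]:H^{-k})$ with speed $a^2(n)$ and rate function $I$.

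(b) Let $d\ge5$ and $b=0$. For every $V$ there is a solution $\rho$ as in Condition~\ref{c3} for which this LDP fails whenever \eqref{scale2} fails.
\end{theorem}

The next theorem gives the probabilities themselves and not only their logarithms. For smooth $\phi$, let $(\phi_{s,t})_{0\le s\le t}$ solve $\partial_s\phi_{s,t}+L(s)\phi_{s,t}=0$ with $\phi_{t,t}=\phi$. Put
\[
\sigma^2=\sigma_0^2+\sigma_1^2,\qquad\sigma_0^2=\int_\T\chi(\rho_0)\,\phi_{0,t}^2\,dx,\qquad\sigma_1^2=2\int_0^t\!\!\int_\T\rho_s|\nabla\phi_{s,t}|^2\,dx\,ds .
\]
Let $\bar\Phi(x)$ be the probability that a standard normal variable exceeds $x$.

\begin{theorem}\label{thm:cramer}
Let $d\le3$, $t\in(0,T]$, and let $\phi$ be smooth and not constant. If $x_n=o(N^{1/6})$, then
\[
\sup_{0\le x\le x_n}\bigg|\frac{\Pb\big(\sqrt N(\mu^n_t-\rho_t)(\phi)\ge\sigma x\big)}{\bar\Phi(x)}-1\bigg|\to0 .
\]
\end{theorem}

\begin{theorem}\label{thm:conc}
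In every dimension, for all large $n$ and all $u\in[0,1]$,
\[
\Pb\Big(\sup_{t\le T}\|\mu^n_t-\rho_t\|_{H^{-k}}\ge Cn^{-2}+u\Big)\le Ce^{-\gamma Nu^2}.
\]
\end{theorem}

\begin{remark}
The failure in Theorem~\ref{thm:mdp}(b) comes from a bias of order $n^{-2}$ in the mean density. We do not know whether, for $d\ge5$, the remaining scales can be recovered by centering at $\E\mu^n_t$. We have not tried to optimize $k$.
\end{remark}

\noindent\textbf{Outline of the proof:} There are three steps.
\begin{itemize}
\item A static inequality (Proposition~\ref{prop:static}) bounds the mean of any pair observable that is almost uncorrelated with the density in terms of entropy and Fisher information.
\item An $L^p$ estimate turns this into exponential moments along the dynamics. As a result, $N(\mu^n-\rho)$ solves the linearized equation up to a martingale and a remainder of order $r_n$ with exponential tails (Proposition~\ref{prop:lin}).
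\item The theorems are deduced from estimates on the initial field and on the martingale.
\end{itemize}

\section{Estimates for Gibbs measures}\label{sec:gibbs}

\subsection{Preliminaries}

Let $\psi$ be the Gibbs measure on $\T_n$ with an activity $z\le z_*$, and put
\[
c(x,\eta)=z(x)\exp\Big(-\sum_{y\in\eta}V(x-y)\Big)\le z_* .
\]
The definition of $\psi$ gives the Georgii--Nguyen--Zessin identity
\begin{equation}\label{gnz}
\psi\Big[\sum_{x\in\eta}\alpha(x,\eta-x)\Big]=\psi\Big[\int\alpha(x,\eta)\,c(x,\eta)\,dx\Big].
\end{equation}
Hence the operator $D^*\alpha(\eta)=\sum_{x\in\eta}\alpha(x,\eta-x)-\int\alpha(x,\eta)c(x,\eta)\,dx$ satisfies
\begin{equation}\label{dual}
\psi[G\,D^*\alpha]=\psi\Big[\int\alpha\,c\,D_xG\,dx\Big].
\end{equation}

For a set $R$, let $\psi_RG(\eta)$ be the mean of $G$ when $\eta|_{R^c}$ is kept and $\eta|_R$ is resampled from the Gibbs measure with activity $\one_R(x)c(x,\eta|_{R^c})$. This is the conditional expectation given $\eta|_{R^c}$, defined for every $\eta$, and $\psi_R\psi_{R'}=\psi_R$ for $R'\subset R$. The resampling activity is at most $z_*$. In particular, $R$ is empty with conditional probability at least $e^{-z_*|R|}$. If $R$ is a box with sides at most $n/2$, it may be viewed as a subset of $\R^d$, and Condition~\ref{c2} applies to the resampling measures.

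We fix a dyadic grid. Let $v_0=V(0)/2$ and choose $s_0\in(0,1)$ such that $V\ge v_0$ on $[-s_0,s_0]^d$. Divide $\T_n$ into $m^d$ half-open cubes of side $n/m$, where $m=\lceil n^{1/3}\rceil$. Bisect all sides $i_*$ times, until the side length $\ell_0$ lies in $(s_0/2,s_0]$. For $0\le i\le i_*$, let $\Dc_i$ be the resulting partition into cubes of side $2^i\ell_0$. Its elements are called dyadic cubes, and those of $\Dc_0$ are called cells. Note that
\begin{equation}\label{grid}
2^{i_*}\le Cn^{2/3},\qquad|\Dc_{i_*}|=m^d\le Cr_n .
\end{equation}
The cell containing $x$ is $\Delta_x$. Two cells, possibly equal, are neighbours if their distance is at most $1$.

Any two particles in the same cell have interaction energy at least $v_0$. Therefore
\begin{equation}\label{cbound}
c(x,\eta)\le z_*e^{-v_0\eta(\Delta_x)},
\end{equation}
and, given the configuration outside a cell $\Delta$, the probability that $\eta(\Delta)=j$ is at most $p_j=z_*^je^{-v_0j(j-1)/2}/j!$. Conditioning on the complement of one cell at a time, we get for every family $\mathcal S$ of cells and every function $\varphi\ge0$
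\begin{equation}\label{super}
\log\psi\Big[\exp\sum_{\Delta\in\mathcal S}\varphi(\eta(\Delta))\Big]\le|\mathcal S|\sum_{j\ge0}\big(e^{\varphi(j)}-1\big)p_j .
\end{equation}
The series converges for $\varphi(j)=\gamma_0j^2$, where $\gamma_0=v_0/4$.

\subsection{Correlations and local equilibrium}\label{sec:corr}

\begin{lemma}\label{lem:cum}
Suppose that $G_i$ depends only on $\eta|_{\Lambda_1(y_i)}$ and that $|G_i|\le1+\eta(\Lambda_1(y_i))$, for $i=1,\dots,q$. Then the joint cumulant of $G_1,\dots,G_q$ under $\psi$ is bounded in absolute value by $C_q\exp(-\gamma_q\max_i|y_i-y_1|)$, uniformly in $z\le z_*$.
\end{lemma}

\begin{proof}
By \eqref{super} all moments of the $G_i$ are bounded, so we may assume that $D=\max_i|y_i-y_1|$ is at least $10q$. Divide $(0,D/2]$ into $q$ equal intervals. One of them, say $(r,r']$, contains none of the distances $|y_i-y_1|$, and $r'\le n/4$. The $G_i$ then form two nonempty groups, depending respectively on $\eta$ inside $\Lambda_{r+1}(y_1)$ and outside $\Lambda_{r'-1}(y_1)$. By Condition~\ref{c2}, the joint law of the two groups is within $CD^de^{-\gamma D/q}$ of the product of its marginals in total variation. By the Cauchy--Schwarz inequality, mixed moments under these two laws differ by at most $C_q$ times the square root of this bound. Under the product law the cumulant vanishes.
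\end{proof}

We apply the lemma to linear statistics $\eta(\theta)$ by splitting $\theta$ over the unit cubes $U_y=y+[0,1)^d$, $y\in\Z^d/n\Z^d$. Recall that multiplying the activity by $e^{s\theta}$ tilts $\psi$ by $e^{s\eta(\theta)}$. The $s$-derivative of a cumulant is then the cumulant with $\eta(\theta)$ as an additional argument.

\begin{proof}[Proof of Lemma~\ref{lem:thermo}]
By \eqref{gnz}, $\varrho_n(\lambda)=\psi[c(0,\cdot)]$. Conditioning on the complement of $\Lambda_{n/4}(0)$ and using Condition~\ref{c2} gives $|\varrho_n-\varrho_{n'}|\le Ce^{-\gamma n}$ for $n'\ge n$. The $q$-th derivative of $N\varrho_n$ is the $(q+1)$-th cumulant of $\eta(\T_n)$, so it is $O(N)$ by Lemma~\ref{lem:cum}. By interpolation, the limit $\varrho$ is smooth and the derivatives converge exponentially fast. The bounds on $e^\lambda$ follow from $c\le e^\lambda$ and from Jensen's inequality.

To see that $\varrho'>0$, choose $\gamma N$ cells at mutual distances greater than $1$ and condition on the configuration outside their union. Their occupation numbers become independent. For each of these cells, with probability at least $\gamma$ no outside particle lies within distance $1$ of it, and then its conditional variance is at least some $\gamma(\lambda)>0$. So the variance $N\varrho_n'(\lambda)$ of $\eta(\T_n)$ is at least a positive multiple of $N$.
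\end{proof}

In the rest of this section and in Section~\ref{sec:static}, $\psi=\psi_t$ for some $t\in[0,T]$. We drop $t$ from the notation and write $\chi$ for $\chi(\rho)$. The activity is now bounded away from $0$ and from $z_*$. By \eqref{gnz}, the intensity of $\eta$ is $\bar c(x)=\psi[c(x,\cdot)]$.

\begin{lemma}\label{lem:loc}
We have $|\bar c-\rho^n|\le Cn^{-2}$ and $|n\nabla\bar c-(\nabla\rho)^n|\le Cn^{-1}$. For $w\in C^1(\T)$ and bounded $g$,
\begin{equation}\label{cov}
\Big|\Cov_\psi\big(\eta(w^n),\eta(g)\big)-\int(\chi w)^n\,g\,dx\Big|\le Cn^{-1}\|w\|_{C^1}\|g\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and put $\theta=\lambda^n-\lambda^n(x)$, so that $|\theta(y)|\le C|y-x|/n$. For $s\in[0,1]$ let $\psi^{(s)}$ have activity $\exp(\lambda^n(x)+s\theta)\le z_*$. The function $c(x,\cdot)$ is the same for all $s$. The quantity $f(s)=\psi^{(s)}[c(x,\cdot)]$ satisfies $f(0)=\varrho_n(\lambda^n(x))$ and $f(1)=\bar c(x)$, and Lemma~\ref{lem:cum} gives $|f''|\le Cn^{-2}$. Reflection through $x$ preserves $\psi^{(0)}$ and $c(x,\cdot)$. So in $f'(0)=\Cov_{\psi^{(0)}}(c(x,\cdot),\eta(\theta))$ we may replace $\theta$ by its even part about $x$, which is $O(|y-x|^2/n^2)$. Hence $|f'(0)|\le Cn^{-2}$, and the first bound follows.

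By \eqref{gnz}, $\Cov_\psi(\eta(\zeta),\eta(g))=\int g\,\Kc\zeta\,dx$, where
\[
\Kc\zeta(x)=\zeta(x)\bar c(x)+\Cov_\psi\big(c(x,\cdot),\eta(\zeta)\big).
\]
Lemma~\ref{lem:cum} gives $\Kc w^n(x)=w^n(x)\Kc1(x)+O(\|w\|_{C^1}/n)$. If $\Kc1(x)$ is computed under $\psi^{(s)}$, its $s$-derivative is $O(1/n)$ by the same lemma, and its value at $s=0$ is $\varrho_n'(\lambda^n(x))$. Thus $\Kc w^n=(\chi w)^n+O(\|w\|_{C^1}/n)$, which proves \eqref{cov}.

Finally, $\bar c(x+y)$ is the intensity at $x$ for the activity $\exp\lambda^n(\cdot+y)$. Differentiating at $y=0$ gives $n\nabla\bar c=\Kc(\nabla\lambda)^n=(\chi\nabla\lambda)^n+O(1/n)$, and $\chi\nabla\lambda=\nabla\rho$.
\end{proof}

Define the unnormalized fluctuation field and its squared size by
\[
Y(\phi)=\eta(\phi^n)-N\int_\T\rho\,\phi\,dx,\qquad\Theta=N^{-1}\|Y\|_{H^{-d}}^2 .
\]

\begin{lemma}\label{lem:lin}
We have $\|\psi[Y]\|_{H^{-d}}\le Cn^{d-2}$ and $\psi\big[\exp\big(\gamma N^{-1}\|Y-\psi[Y]\|^2_{H^{-d}}\big)\big]\le2$. In particular $\psi[e^{\gamma\Theta}]\le e^{Cr_n}$. For fixed smooth $\phi$ and all small enough $|s|$,
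\begin{equation}\label{mgf}
\log\psi\big[e^{sY(\phi)}\big]=\frac{s^2N}2\int_\T\chi\phi^2\,dx+O\big(|s|n^{d-2}+s^2n^{d-1}+|s|^3N\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:loc}. For small $|s|$ the tilted activity is at most $z_*$, so the second and third cumulants of $Y(\phi)$ under the tilted law are $O(N)$. Taylor's formula and Lemma~\ref{lem:loc} give \eqref{mgf}. The variance bound also gives, uniformly in $j$,
\[
\log\psi\big[\exp\big(sY(e_j)-s\psi[Y(e_j)]\big)\big]\le Cs^2N
\]
for small $|s|$. For the other values of $s$ this follows from $|s\eta(e_j^n)|\le\gamma_0\sum_\Delta\eta(\Delta)^2+Cs^2N$ and \eqref{super}. Hence $N^{-1}(Y(e_j)-\psi[Y(e_j)])^2$ has an exponential moment bounded by $2$, uniformly in $j$. Now apply Jensen's inequality with weights proportional to $\lan j\ran^{-2d}$.
\end{proof}

\subsection{Observables in divergence form}

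We first solve $D^*\alpha=G$ in a box. The bisection in the proof is adapted from proofs of spectral gap estimates \cite{BCC,Ma}.

\begin{lemma}\label{lem:box}
Let $R$ be a box with sides in $[1,n/2]$, and let $S$ contain all points within distance $1$ of $R$. Let $G$ be a bounded function of $\eta|_S$ with $\psi_RG=0$. Then $G=D^*\alpha$, where $\alpha(x,\eta)$ vanishes for $x\notin R$, depends on $\eta$ only through $\eta|_S$, and satisfies $\|\alpha\|_\infty\le C|R|^6\|G\|_\infty$.
\end{lemma}

\begin{proof}
Define
\[
\mathcal TG(\eta)=\frac1{\eta(R)+1}\int_Rc(x,\eta)\,G(\eta+x)\,dx .
\]
Then $\|\mathcal T^jG\|_\infty\le(z_*|R|)^j\|G\|_\infty/j!$, so $g=\sum_{j\ge0}\mathcal T^jG$ solves $g-\mathcal Tg=G$. If $\eta(R)=0$, the series for $g(\eta)$ equals $\psi_RG(\eta)$ times a partition function, so $g(\eta)=0$. Therefore $\alpha(x,\eta)=\one_R(x)\,g(\eta+x)/(\eta(R)+1)$ satisfies $D^*\alpha=g-\mathcal Tg=G$, and $\|\alpha\|_\infty\le e^{z_*|R|}\|G\|_\infty$. This proves the lemma when the longest side $\ell$ of $R$ is at most a constant $\ell_1\ge3$.

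Let $\ell>\ell_1$, and let $R_1,R_2$ be the first and the last two thirds of $R$ along its longest side. Fix $\eta|_{R^c}$. Then $\psi_{R_1}G$ is a function of $\eta$ in the box $R\setminus R_1\subset R_2$, which is at distance $\ell/3$ from $R\setminus R_2$. By Condition~\ref{c2}, the oscillation of $\psi_{R_2}\psi_{R_1}G$ as a function of $\eta|_R$ is at most $C\ell^de^{-\gamma\ell}\|G\|_\infty$. Its $\psi_R$-mean is zero. So for $\ell_1$ large, the functions $G_j=(\psi_{R_2}\psi_{R_1})^jG$ satisfy $\|G_j\|_\infty\le2^{-j}\|G\|_\infty$. Write
\[
G=\sum_{j\ge0}(G_j-\psi_{R_1}G_j)+\sum_{j\ge0}(\psi_{R_1}G_j-G_{j+1}).
\]
The first sum is annihilated by $\psi_{R_1}$ and the second by $\psi_{R_2}$. Both are functions of $\eta|_S$ bounded by $4\|G\|_\infty$. Since $|R_1|=|R_2|=\frac23|R|$ and $8(2/3)^6<1$, induction completes the proof.
\end{proof}

A measurable function $G(x,\eta)$ is called a \emph{quasi-local field} if $|G|\le C$ and
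\[
|G(x,\eta)-G(x,\eta')|\le Ce^{-\gamma r}\quad\text{whenever }\eta=\eta'\text{ on }\Lambda_r(x).
\]
The function $c$ is one, and so are sums and products of quasi-local fields.

\begin{lemma}\label{lem:rep}
Let $G$ be a quasi-local field and $g$ a bounded function. Put $\hat G=\int g(x)\big(G(x,\cdot)-\psi[G(x,\cdot)]\big)dx$.

(a) $\hat G=D^*\alpha+\eps$, where $\|\eps\|_\infty\le Ce^{-\gamma n}\|g\|_{L^1}$ and $|\alpha(x,\eta)|\le C\tilde g(x)$, with $\tilde g(x)=\int e^{-\gamma|x-y|}|g(y)|\,dy$. If $g\equiv1$, then $\alpha$ is a quasi-local field.

(b) $\log\psi[e^{\hat G}]\le C(1+\|g\|_{L^2}^2)$.
\end{lemma}

\begin{proof}
(a) Suppose first that $g$ is supported in one unit cube $U_y$ and that $\|g\|_{L^1}=1$. Put $\Psi_0=0$, and for integers $1\le r\le n/10$ put
\[
\hat G_r(\eta)=\hat G(\eta|_{\Lambda_r(y)}),\qquad\Psi_r=\hat G_r-\psi_{\Lambda_{2r}(y)}\hat G_r .
\]
Quasi-locality gives $\|\hat G_r-\hat G\|_\infty\le Ce^{-\gamma r}$. Hence the function $\psi_{\Lambda_{2r}(y)}\hat G_r$ has mean $O(e^{-\gamma r})$, and by Condition~\ref{c2} its oscillation is $O(e^{-\gamma r})$. So $\|\Psi_r-\hat G\|_\infty\le Ce^{-\gamma r}$. The difference $\Psi_r-\Psi_{r-1}$ is annihilated by $\psi_{\Lambda_{2r}(y)}$ and depends only on $\eta$ in $\Lambda_{2r+2}(y)$. By Lemma~\ref{lem:box} it equals $D^*\alpha_r$, where $\|\alpha_r\|_\infty\le Ce^{-\gamma r}$, and $\alpha_r(x,\eta)$ vanishes for $x\notin\Lambda_{2r}(y)$ and depends only on $\eta$ in $\Lambda_{2r+2}(y)$. Take $\alpha=\sum_r\alpha_r$. The general case, and quasi-locality when $g\equiv1$, follow by summing over $y$.

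(b) The part of $g$ on $\{|g|>1\}$ contributes at most $C\|g\|_{L^2}^2$ to $\hat G$, so assume $|g|\le1$. Then $|D_x\hat G|\le C\tilde g(x)\le C$. We use Herbst's argument. By (a) and \eqref{dual}, for $s\in[0,1]$,
\[
\psi\big[\hat Ge^{s\hat G}\big]=\psi\Big[e^{s\hat G}\Big(\eps+\int\alpha\,c\,\big(e^{sD_x\hat G}-1\big)dx\Big)\Big]\le C\big(1+\|\tilde g\|_{L^2}^2\big)\psi\big[e^{s\hat G}\big].
\]
Since $\|\tilde g\|_{L^2}\le C\|g\|_{L^2}$, integration in $s$ gives the claim.
\end{proof}

\section{A static Boltzmann--Gibbs inequality}\label{sec:static}

A probability density $h$ with respect to $\psi$ is called \emph{admissible} if, for some $j_0$, it vanishes when $\eta(\T_n)>j_0$ and is a positive $C^1$ function of the positions otherwise. Its Fisher information is $\Ic(h)=\psi\big[\one_{\{h>0\}}\sum_i|\nabla_{x_i}h|^2/h\big]$.

\begin{proposition}\label{prop:static}
Let $F(\eta)=\sum_iF_1(x_i)+\sum_{i\ne j}F_2(x_i,x_j)$, where $|F_1|,|F_2|\le C_0$, and $F_2$ is symmetric and vanishes for $|x-y|\ge1$. Suppose that
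\begin{equation}\label{orth}
|\Cov_\psi(F,\eta(g))|\le C_0n^{-1}\|g\|_{L^1}\quad\text{for all bounded }g.
\end{equation}
Then, with $C$ depending also on $C_0$, every admissible $h$ satisfies
\[
\big|\psi[hF]-\psi[F]\big|\le C\big(\Ent(h)+r_n\big)+C\sqrt{n^2\,\Ic(h)\big(\Ent(h)+r_n\big)} .
\]
\end{proposition}

The proof is given in Section~\ref{sec:pfstatic}, after three lemmas.

\subsection{Block averages and flows}

\begin{lemma}\label{lem:F}
We have $F-\psi[F]=D^*\alpha+\eps$, where $\|\eps\|_\infty\le Ce^{-\gamma n}$ and $|\alpha(x,\eta)|\le C(1+\eta(\Delta_x))$. The product $A=\alpha c$ is a quasi-local field, and $|\psi[A(x,\cdot)]|\le C/n$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
We share each pair term between its two particles in proportion to the occupation numbers of their cells. With $\zeta=\eta+x$, let
\[
\alpha_0(x,\eta)=F_1(x)+2\sum_{y\in\eta}F_2(x,y)\frac{\zeta(\Delta_x)}{\zeta(\Delta_x)+\zeta(\Delta_y)} .
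\]Then $F(\eta)=\sum_{x\in\eta}\alpha_0(x,\eta-x)$. Each neighbour of $\Delta_x$ contributes at most $2C_0\zeta(\Delta_x)$ to $|\alpha_0|$, so $|\alpha_0|\le C(1+\eta(\Delta_x))$. By \eqref{cbound}, $\alpha_0c$ is bounded, and it has finite range. Now $F=D^*\alpha_0+\int\alpha_0c\,dx$ and $\psi[D^*\alpha_0]=0$. Apply Lemma~\ref{lem:rep}(a) to $\alpha_0c$ with $g\equiv1$, and add the resulting field to $\alpha_0$ to obtain $\alpha$. Finally, by \eqref{dual},
\[
\Cov_\psi(F,\eta(g))=\int g(x)\,\psi[A(x,\cdot)]\,dx+O\big(e^{-\gamma n}\|g\|_{L^1}\big),
\]
and \eqref{orth} gives the last assertion.
\end{proof}

We need two more quasi-local fields,
\[
\omega(x,\eta)=c(x,\eta)\one_{\{\eta(\Delta_x)=0\}},\qquad\nu(x,\eta)=\ell_0^{-d}\one_{\{\eta(\Delta_x)=1\}}-\omega(x,\eta).
\]
For a field $G$ and a dyadic cube $Q$, let $G_Q(\eta)=|Q|^{-1}\int_QG(x,\eta)\,dx$. If $G$ is quasi-local, then
\begin{equation}\label{remove}
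|G_Q(\eta-x)-G_Q(\eta)|\le C/|Q|\quad\text{for all }x\in\eta .
\end{equation}
By \eqref{gnz}, $\psi[\nu_Q]=0$. Since $\Lambda_1(x)$ is empty with probability at least $e^{-2^dz_*}$, there is a constant $\omega_0>0$ with $\psi[\omega_Q]\ge2\omega_0$. Put $E_Q=\sum_{\Delta\subset Q}\eta(\Delta)^2$ and
\[
X_Q=|Q|\Big(A_Q^2+\nu_Q^2+\big(\omega_Q-\psi[\omega_Q]\big)^2\Big)+\big(E_Q-C_1|Q|\big)_+ .
\]
Using \eqref{super}, we choose $C_1$ so that $\psi[\exp(\gamma_0\sum_{Q\in\mathcal S}(E_Q-C_1|Q|))]\le1$ for every family $\mathcal S$ of disjoint dyadic cubes.

\begin{lemma}\label{lem:part}
Let $\Pc(\eta)$ be a partition of $\T_n$ into dyadic cubes that depends measurably on $\eta$. For every admissible $h$,
\[
\psi\Big[h\sum_{Q\in\Pc}X_Q\Big]\le C\big(\Ent(h)+\psi[h|\Pc|]+n^{d-2}\big).
\]
\end{lemma}

\begin{proof}
First let $\Pc$ be deterministic. For $G\in\{A,\nu,\omega\}$ put $Z_Q=|Q|^{1/2}(G_Q-\psi[G_Q])$, and let $\xi_Q$ be independent standard normal variables. Apply Lemma~\ref{lem:rep}(b) with $g=\sqrt{2\gamma}\sum_Q\xi_Q|Q|^{-1/2}\one_Q$. For small $\gamma$,
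\[
\psi\big[e^{\gamma\sum_QZ_Q^2}\big]=\E\,\psi\big[e^{\sqrt{2\gamma}\sum_Q\xi_QZ_Q}\big]\le\E\,e^{C+2\gamma C\sum_Q\xi_Q^2}\le e^{C|\Pc|}.
\]
The means contribute $\sum_Q|Q|\,\psi[A_Q]^2\le Cn^{d-2}$. Summing over the subfamilies $\mathcal S\subset\Pc$ gives $\psi[\exp(\gamma_0\sum_Q(E_Q-C_1|Q|)_+)]\le2^{|\Pc|}$. By H\"older's inequality,
\[
\psi\Big[\exp\Big(\gamma\sum_{Q\in\Pc}X_Q\Big)\Big]\le\exp\big(C|\Pc|+Cn^{d-2}\big).
\]
A partition with $p$ elements is the set of leaves of a forest of $2^d$-ary trees rooted at $\Dc_{i_*}$. The number of vertices of this forest is determined by $p$ and is at most $2p$. The forest is determined by listing, in depth-first order, which vertices are leaves. So there are at most $4^p$ such partitions. Summing over all of them, we find for $C_2$ large
\[
\psi\Big[\exp\Big(\gamma\max_{\Pc}\Big\{\sum_{Q\in\Pc}X_Q-C_2|\Pc|\Big\}\Big)\Big]\le\exp\big(Cn^{d-2}\big).
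\]
The entropy inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $u$ be bounded with mean zero on a cube $Q$ of side $\ell$. There is a vector field $J$ on $Q$, called the flow of $u$, such that $|J|\le C\ell\|u\|_\infty$ and $\int_Qu\varphi=\int_QJ\cdot\nabla\varphi$ for all $\varphi\in C^1(\bar Q)$.
\end{lemma}

\begin{proof}
Take $Q=[0,\ell)^d$. Let $u_i$ be the average of $u$ over the first $i$ coordinates, so that $u_0=u$ and $u_d=0$. Let $J_i$ be the primitive of $u_i-u_{i-1}$ in the variable $x_i$ that vanishes at $x_i=0$. It vanishes also at $x_i=\ell$. Integrate by parts in $x_i$ and sum over $i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:static}}\label{sec:pfstatic}

Write $\mathcal E=\Ent(h)+r_n$. By Lemma~\ref{lem:F} it suffices to bound $|\psi[hD^*\alpha]|$.

\medskip\noindent\emph{Step 1: A partition that avoids the clusters.}
Let $K=(\log n)^{2/3}$. A cell is \emph{crowded} if it contains more than $K$ particles, and \emph{bad} if it has a crowded neighbour. Let $\Pc(\eta)$ consist of the bad cells and of the maximal dyadic cubes that contain no bad cell. Put $B=\sum_\Delta\eta(\Delta)^2\one_{\{\eta(\Delta)>K\}}$. By \eqref{super}, $\log\psi[e^{\gamma_0B}]\le CNe^{-\gamma_0K^2}\le C$, so $\psi[hB]\le C\mathcal E$.

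There are at most $CB/K^2$ bad cells. Every element of $\Pc$ outside $\Dc_{i_*}$ is a child of an ancestor of a bad cell. Since $i_*\le CK^2$, we get $|\Pc|\le m^d+CB$. Lemma~\ref{lem:part} and \eqref{grid} give
\begin{equation}\label{step1}
\psi\Big[h\sum_{Q\in\Pc}(X_Q+1)\Big]\le C\mathcal E .
\end{equation}

Call $Q\in\Pc(\eta)$ \emph{regular} for $\eta$ if it is not a bad cell and $\omega_Q(\eta)\ge\omega_0$. For such $Q$ put $\tau_Q=A_Q/\omega_Q$, so that $|\tau_Q|\le|A_Q|/\omega_0\le C$. We split $\alpha=\alpha'+\alpha''$, where
\[
\alpha''(x,\eta)=\begin{cases}\tau_Q(\eta)\one_{\{\eta(\Delta_x)=0\}}&\text{if $x$ lies in a cube $Q$ that is regular for $\eta$,}\\ \alpha(x,\eta)&\text{otherwise.}\end{cases}
\]

\medskip\noindent\emph{Step 2: The term $\alpha''$.}
We claim that for every $\eta$ and every $Q\in\Pc(\eta)$,
\begin{equation}\label{step2}
\Big|\sum_{x\in\eta\cap Q}\alpha''(x,\eta-x)-\int_Q\alpha''(x,\eta)\,c(x,\eta)\,dx\Big|\le C(X_Q+1).
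\end{equation}
For all arguments we have $|\alpha''(x,\eta)|\le C(1+\eta(\Delta_x))$ and $|\alpha''c|\le C$. So the left side is at most $C(E_Q+|Q|)\le C(X_Q+|Q|)$. If $Q$ is a bad cell, then $|Q|\le1$. If $\omega_Q<\omega_0$, then $|Q|\le X_Q/\omega_0^2$. In both cases \eqref{step2} follows.

Now let $Q$ be regular for $\eta$ and let $x\in\eta\cap Q$. The cell $\Delta_x$ is not crowded, so $\eta$ and $\eta-x$ have the same bad cells and the same partition. Removing a particle can only increase $\omega$. Hence $Q$ is also regular for $\eta-x$, and $|\tau_Q(\eta-x)-\tau_Q(\eta)|\le C/|Q|$ by \eqref{remove}. At most $C|Q|$ particles of $Q$ are alone in their cells. So the expression in \eqref{step2} equals
\[
\sum_{x\in\eta\cap Q}\tau_Q(\eta-x)\one_{\{\eta(\Delta_x)=1\}}-\tau_Q(\eta)\,|Q|\,\omega_Q(\eta)=|Q|\,\tau_Q\,\nu_Q+O(1),
\]
and $|Q||\tau_Q\nu_Q|\le CX_Q$. This proves \eqref{step2}. Together with \eqref{step1} it gives $|\psi[hD^*\alpha'']|\le C\mathcal E$.

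\medskip\noindent\emph{Step 3: A flow for $\alpha'$.}
Fix $\eta$. The function $\alpha'c$ vanishes outside the regular cubes. On a regular cube $Q\in\Dc_j$ it equals
\[
A-\tau_Q\omega=\sum_{i=0}^j\big(A^{(i-1)}-A^{(i)}\big)-\tau_Q(\omega-\omega_Q),
\]
where $A^{(-1)}=A$ and $A^{(i)}(x)$ is the average of $A$ over the cube $Q_i(x)\in\Dc_i$ containing $x$. The $i$-th term has mean zero on each cube of $\Dc_i$. The last term has mean zero on $Q$ and is bounded by $C|A_Q|$. For $i\ge1$, let $m_i(x,\eta)$ be the maximum of $|A_{Q'}(\eta)|$ over the children $Q'$ of $Q_i(x)$, and let $m_0=1$. Adding up the flows given by Lemma~\ref{lem:flow}, we get a vector field $J(x,\eta)$ that vanishes outside the regular cubes and satisfies
\begin{equation}\label{Jbound}
\int\alpha'c\,\varphi\,dx=\int J\cdot\nabla\varphi\,dx\quad\text{for }\varphi\in C^1(\T_n),\qquad|J(x,\eta)|\le C\sum_{i=0}^{i_*}2^im_i(x,\eta).
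\end{equation}
Take $\varphi(x)=D_xh(\eta)$. By \eqref{dual}, the Cauchy--Schwarz inequality and \eqref{gnz},
\begin{equation}\label{step3}
|\psi[hD^*\alpha']|=\Big|\psi\Big[\int J(x,\eta)\cdot\nabla_xh(\eta+x)\,dx\Big]\Big|\le\sqrt{\Ic(h)\,\psi[h\,\mathcal C]},
\end{equation}
where
\[
\mathcal C(\eta)=\sum_{x\in\eta}\frac{|J(x,\eta-x)|^2}{c(x,\eta-x)^2}.
\]

\medskip\noindent\emph{Step 4: The cost of the flow.}
It remains to prove that $\psi[h\,\mathcal C]\le Cn^2\mathcal E$. For a constant $C_3$, let
\[
q_\Delta=\max\big\{\exp\big(C_3\min(\eta(\Delta'),K+1)\big):\Delta'\text{ is a neighbour of }\Delta\big\}.
\]
If $J(x,\eta-x)\ne0$, then $\Delta_x$ is not bad for $\eta-x$, so each of its neighbours contains at most $K+1$ points of $\eta$. Since $V$ is bounded, we can choose $C_3$ so that the sum of $c(x,\eta-x)^{-2}$ over all such $x$ in a cell $\Delta$ is at most $Cq_\Delta^2$. By \eqref{remove} and \eqref{Jbound},
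\[
\mathcal C\le C\sum_\Delta\Big(q_\Delta\sum_{i=0}^{i_*}2^i\tilde m_i(\Delta)\Big)^2,\qquad\tilde m_i(\Delta)=m_i(x,\eta)+2^{-id}\le C\quad(x\in\Delta).
\]
Separate the indices with $2^{i/8}\ge q_\Delta$ from the others, and use the Cauchy--Schwarz inequality:
\[
\Big(q_\Delta\sum_i2^i\tilde m_i\Big)^2\le\Big(Cq_\Delta^9+\sum_i2^{9i/8}\tilde m_i\Big)^2\le Cq_\Delta^{18}+C\sum_i2^{5i/2}\tilde m_i^2 .
\]
For $i\ge1$ we have $\sum_\Delta\tilde m_i(\Delta)^2\le C\sum_{Q\in\Dc_{i-1}}(X_Q+1)$. With $\varphi(j)=\exp(18C_3\min(j,K+1))$ we conclude that
\[
\mathcal C\le C\sum_\Delta\varphi(\eta(\Delta))+C\sum_{i=0}^{i_*}2^{5i/2}\sum_{Q\in\Dc_i}(X_Q+1).
\]

For large $n$ we have $\varphi\le n$, and $\sum_j\varphi(j)p_j\le C$. The entropy inequality and \eqref{super}, applied to $\varphi/n$, bound the mean of the first sum under $h\psi$ by $n\Ent(h)+CN$. By Lemma~\ref{lem:part} and \eqref{grid}, the mean of the second sum is at most
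\[
C\sum_{i=0}^{i_*}2^{5i/2}\big(\Ent(h)+N2^{-id}+n^{d-2}\big)\le Cn^{5/3}\big(\Ent(h)+m^d+n^{d-2}\big)+CN .
\]
Here the geometric sum $\sum_iN2^{(5/2-d)i}$ was bounded by a constant times the sum of its first and last terms. Since $N\le n^2r_n$, both bounds are at most $Cn^2\mathcal E$. With \eqref{step3} and Step 2, this proves the proposition.\qed

\subsection{Application to the stress}

For a vector field $v\in C^2(\T:\R^d)$, put $w=\dv(\rho v)/\chi$ and define
\begin{align*}
S(v)&=\sum_i(\dv v+v\cdot\nabla\lambda)^n(x_i)-n\sum_iv^n(x_i)\cdot\nabla_{x_i}\Hc,\\
\Xi(v)&=S(v)-\eta(w^n)+\psi[\eta(w^n)].
\end{align*}
Integration by parts, for each fixed number of particles, gives
\begin{equation}\label{ibp}
\psi[S(v)G]=-n\,\psi\Big[\sum_iv^n(x_i)\cdot\nabla_{x_i}G\Big].
\end{equation}

\begin{corollary}\label{cor:xi}
For every $\theta>0$ there is $C_\theta$ such that, for all $v$ and all admissible $h$,
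\[
|\psi[h\,\Xi(v)]|\le\|v\|_{C^2}\big(\theta n^2\Ic(h)+C_\theta(\Ent(h)+r_n)\big).
\]
\end{corollary}

\begin{proof}
Let $\|v\|_{C^2}=1$. Since $\nabla V$ is odd,
\[
n\sum_iv^n(x_i)\cdot\nabla_{x_i}\Hc=\frac12\sum_{i\ne j}n\big(v^n(x_i)-v^n(x_j)\big)\cdot\nabla V(x_i-x_j),
\]
and each term on the right is bounded by $C$. So up to an additive constant $\Xi(v)$ has the form required in Proposition~\ref{prop:static}. By \eqref{ibp}, $\psi[\Xi(v)]=0$ and
\[
\Cov_\psi(S(v),\eta(g))=\int g\;n\dv(\bar c\,v^n)\,dx
\]
for $g\in C^1$, hence for all bounded measurable $g$. Lemma~\ref{lem:loc} gives $n\dv(\bar c\,v^n)=(\chi w)^n+O(1/n)$. Comparison with \eqref{cov} yields \eqref{orth}. Now apply Proposition~\ref{prop:static} and Young's inequality.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We write $Y_t,\Theta_t,S_t,\Xi_t$ for the functions defined above from $\rho_t$. Along the process they are evaluated at $\eta_t$, so that $Y_t=N(\mu^n_t-\rho_t)$.

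By \eqref{super} there is $C_4$ such that the event $\Omega_n=\{\eta_0(\T_n)\le C_4N\}$ has probability at least $1-e^{-N}$. Let $\Pb'=\Pb(\,\cdot\mid\Omega_n)$, with expectation $\E'$. Under $\Pb'$ the $W_i$ are still independent Brownian motions. Probabilities under $\Pb$ and $\Pb'$ differ by at most $e^{-N}$. It is therefore enough to prove Theorems~\ref{thm:mdp}(a), \ref{thm:cramer} and~\ref{thm:conc} for $\Pb'$.

\subsection{Exponential estimates for the dynamics}

\begin{proposition}\label{prop:dyn}
Let $v\colon[0,T]\times\T\to\R^d$ be smooth with $\sup_s\|v_s\|_{C^2}\le1$. Then for all $t\le T$,
\[
\E'\exp\Big(\gamma\int_0^t\Xi_s(v_s)\,ds\Big)\le e^{Cr_n},\qquad\E'\exp\Big(\gamma\int_0^T\Theta_s\,ds\Big)\le e^{Cr_n}.
\]
\end{proposition}

\begin{proof}
Put $u_t=\nabla\lambda_t-b(\cdot,\rho_t)$. Since $\nabla P(\rho)=\rho\nabla\lambda$, equation \eqref{hydro} reads
\begin{equation}\label{hydro2}
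\chi(\rho)\,\partial_t\lambda=\partial_t\rho=\dv(\rho u).
\end{equation}
Let $\pi_t$ be the Lebesgue density of $\psi_t$ for each number of particles. In the variables $x_i=nX_i$, the generator of \eqref{sde} is
\begin{equation}\label{gen}
\mathcal L=n^2\sum_i\big(\Delta_{x_i}+\nabla_{x_i}\log\pi_t\cdot\nabla_{x_i}\big)+n\sum_i\big(\tilde b_i-u_t^n(x_i)\big)\cdot\nabla_{x_i},
\end{equation}
where $\tilde b_i=N^{-1}Y_t(\beta(x_i/n,\cdot))$. With at most $C_4N$ particles we have $\sum_i|\tilde b_i|^2\le C\Theta_t$. Also $\partial_t\log\pi_t=\eta(\partial_t\lambda_t^n)-\psi_t[\eta(\partial_t\lambda_t^n)]$, so by \eqref{hydro2}
\begin{equation}\label{yau}
S_t(u_t)-\partial_t\log\pi_t=\Xi_t(u_t).
\end{equation}

For $\kappa\ge0$ define $f_t$ by
\[
\psi_t[f_tG]=\E'\Big[G(\eta_t)\exp\Big(\kappa\int_0^t\Xi_s(v_s)\,ds\Big)\Big].
\]
The number of particles is conserved, so $f_t$ vanishes when this number exceeds $C_4N$. For each of the finitely many other values, $f_t\pi_t$ is a positive classical solution of the forward equation for $\mathcal L+\kappa\Xi_t(v_t)$ on a torus. Thus for $p\in(1,2]$ the density $h=f_t^p/\psi_t[f_t^p]$ is admissible, and for fixed $p$,
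\[
\frac d{dt}\psi_t[f_t^p]=p\,\psi_t\big[f_t\,\mathcal Lf_t^{p-1}+\kappa\,\Xi_t(v_t)f_t^p\big]-(p-1)\,\psi_t\big[f_t^p\,\partial_t\log\pi_t\big].
\]
Now let $p=p(t)$ and write $\|f_t\|_p$ for the norm in $L^{p(t)}(\psi_t)$. The first part of \eqref{gen} is symmetric in $L^2(\psi_t)$. For the second part we use $f\nabla f^{p-1}=\frac{p-1}p\nabla f^p$ with \eqref{ibp} and \eqref{yau}. This gives
\begin{align*}
\frac d{dt}\log\|f_t\|_p={}&\frac{\dot p}{p^2}\Ent(h)+\kappa\,\psi_t[h\,\Xi_t(v_t)]\\
&+\frac{p-1}p\Big\{-\frac{n^2}p\Ic(h)+\psi_t[h\,\Xi_t(u_t)]+n\,\psi_t\Big[\sum_i\tilde b_i\cdot\nabla_{x_i}h\Big]\Big\}.
\end{align*}
The last term in braces is at most $\frac18n^2\Ic(h)+C\psi_t[h\Theta_t]$, and $\psi_t[h\Theta_t]\le C(\Ent(h)+r_n)$ by Lemma~\ref{lem:lin}. By Corollary~\ref{cor:xi}, the expression in braces is therefore at most $-\frac14n^2\Ic(h)+C(\Ent(h)+r_n)$. The same corollary gives $\psi_t[h\,\Xi_t(v_t)]\le n^2\Ic(h)+C(\Ent(h)+r_n)$. So if $\dot p\le0$ and $\kappa\le(p-1)/8$, then
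\[
\frac d{dt}\log\|f_t\|_p\le\frac{\dot p}4\Ent(h)+C_5(p-1)\big(\Ent(h)+r_n\big),
\]
where $C_5$ does not depend on $p$ or $\kappa$. Choose $p(t)=1+e^{-4C_5t}$ and $\kappa\le e^{-4C_5T}/8$. The entropy terms cancel. Since $f_0\le2$, we obtain $\|f_t\|_p\le e^{Cr_n}$.

The first assertion follows because $\psi_t[f_t]\le\|f_t\|_p$. For $\kappa=0$, H\"older's inequality and Lemma~\ref{lem:lin} give $\E'e^{\gamma\Theta_t}=\psi_t[f_te^{\gamma\Theta_t}]\le e^{Cr_n}$. Jensen's inequality in the time variable gives the second assertion.
\end{proof}

For a time-dependent test function $\phi$, let $M_t(\phi)=\sqrt2\sum_i\int_0^t\nabla\phi_s(X_i)\cdot dW_i$. Its quadratic variation is
\begin{equation}\label{qv}
\lan M(\phi)\ran_t=2N\int_0^t\!\!\int_\T\rho_s|\nabla\phi_s|^2\,dx\,ds+2\int_0^tY_s\big(|\nabla\phi_s|^2\big)\,ds .
\end{equation}

\begin{proposition}\label{prop:lin}
For smooth $\phi$ on $[0,T]\times\T$, define $R_t(\phi)$ by
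\begin{equation}\label{decomp}
Y_t(\phi_t)=Y_0(\phi_0)+\int_0^tY_s\big(\partial_s\phi_s+L(s)\phi_s\big)\,ds+M_t(\phi)+R_t(\phi).
\end{equation}
If $\sup_s\|\phi_s\|_{C^{d+2}}\le1$, then $\E'\exp\big(\gamma\sup_{t\le T}|R_t(\phi)|\big)\le e^{Cr_n}$.
\end{proposition}

\begin{proof}
We omit the time index. By \eqref{gen},
\[
\mathcal L\,\eta(\phi^n)=S(\nabla\phi)-\eta\big((u\cdot\nabla\phi)^n\big)+\sum_i\tilde b_i\cdot\nabla\phi(x_i/n).
\]
Using Lemma~\ref{lem:loc} in the first line and \eqref{hydro2} in the second, the three terms are
\begin{align*}
S(\nabla\phi)&=\Xi(\nabla\phi)+Y\big(P'(\rho)\Delta\phi+\nabla\lambda\cdot\nabla\phi\big)+O(n^{d-2}),\\
-\eta\big((u\cdot\nabla\phi)^n\big)&=-Y(u\cdot\nabla\phi)+N\int_\T\phi\,\partial_t\rho\,dx,\\
\sum_i\tilde b_i\cdot\nabla\phi(x_i/n)&=Y\Big(\int_\T\nabla\phi(y)\cdot\beta(y,\cdot)\rho(y)\,dy\Big)+\frac1N\iint\nabla\phi(x)\cdot\beta(x,y)\,Y(dx)Y(dy).
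\end{align*}
The last term is $O(\Theta)$, and the terms linear in $Y$ add up to $Y(L\phi)$. By It\^o's formula,
\[
R_t(\phi)=\int_0^t\Big(\Xi_s(\nabla\phi_s)+O\big(n^{d-2}+\Theta_s\big)\Big)ds .
\]
Proposition~\ref{prop:dyn}, applied to multiples of $\pm\nabla\phi$, and the Cauchy--Schwarz inequality give $\E'e^{\gamma|R_t(\phi)|}\le e^{Cr_n}$ for each $t$. On $\Omega_n$ the integrand is $O(N^2)$. So the supremum over $t$ exceeds the maximum over $N^2$ equally spaced times by at most $C$. Since $\log N\le Cr_n$, summing over these times completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conc}}

Restricted to test functions that do not depend on time, $M_t$ and $R_t$ are distributions. We have $\|R_t\|_{H^{2-k}}\le\sum_j\lan j\ran^{2-k}|R_t(e_j)|$, $\|e_j\|_{C^{d+2}}\le C\lan j\ran^{d+2}$ and $\sum_j\lan j\ran^{d+4-k}<\infty$. Proposition~\ref{prop:lin} and Jensen's inequality therefore give
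\begin{equation}\label{Rbound}
\E'\exp\Big(\gamma\sup_{t\le T}\|R_t\|_{H^{2-k}}\Big)\le e^{Cr_n}.
\end{equation}

On $\Omega_n$ we have $d\lan M(e_j)\ran_t\le CN\lan j\ran^2dt$. So $M(e_j)/(\sqrt N\lan j\ran)$ is a Brownian motion run with a uniformly Lipschitz clock. By Fernique's theorem, the square of its $\frac13$-H\"older norm on $[0,T]$ has an exponential moment, bounded uniformly in $j$ and $n$. Let $\|\cdot\|_\circ$ be the $\frac13$-H\"older norm of paths in $H^{-d-1}$, and put $Z_t=Y_0+M_t$. Jensen's inequality and Lemma~\ref{lem:lin} yield
\begin{equation}\label{Zbound}
\E'\exp\big(\gamma N^{-1}\|Z-\psi_0[Y_0]\|_\circ^2\big)\le C,\qquad\|\psi_0[Y_0]\|_{H^{-d}}\le Cn^{d-2}.
\end{equation}

The operator $L(s)$ is uniformly elliptic with smooth coefficients, up to a smoothing integral term. By the standard energy estimates, the maps $\phi\mapsto\phi_{s,t}$ form a bounded, strongly continuous evolution system on every Sobolev space. Let $\zeta\in\Cb([0,T]:H^{2-k})$. By duality, the equation $\xi_t(\phi)=\zeta_t(\phi)+\int_0^t\xi_s(L(s)\phi)\,ds$ has a unique solution $\xi=\Gamma\zeta$ in $\Cb([0,T]:H^{-k})$, namely
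\[
(\Gamma\zeta)_t(\phi)=\zeta_t(\phi)+\int_0^t\zeta_s\big(L(s)\phi_{s,t}\big)\,ds .
\]
The linear map $\Gamma$ is bounded between these two path spaces. By \eqref{decomp},
\begin{equation}\label{Gamma}
N(\mu^n-\rho)=\Gamma(Z+R).
\end{equation}

The theorem is trivial for $u\le N^{-1/2}$. For $N^{-1/2}<u\le1$ we have $n^{d/3}=o(Nu)$ and $Nu\ge Nu^2$. The bound then follows from \eqref{Rbound}, \eqref{Zbound}, \eqref{Gamma} and Markov's inequality.\qed

\subsection{Proof of Theorem~\ref{thm:mdp}}

Part (b) is proved in Appendix~\ref{app:sharp}. For part (a), write $a=a(n)$ and $\epsilon=1/(a\sqrt N)$. By \eqref{scale} and \eqref{scale2},
\begin{equation}\label{eps}
\epsilon\to0,\qquad a^2\epsilon\,r_n=a\,r_n/\sqrt N\to0 .
\end{equation}

\medskip\noindent\emph{The remainder.}
By \eqref{Rbound}, for every $\delta>0$,
\[
a^2\log\Pb'\Big(\frac a{\sqrt N}\sup_t\|R_t\|_{H^{2-k}}>\delta\Big)\le\frac1\epsilon\big(Ca^2\epsilon\,r_n-\gamma\delta\big)\to-\infty .
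\]
So $\xi^n$ is exponentially equivalent to $\Gamma(aZ/\sqrt N)$. By \eqref{Zbound}, \eqref{scale2} and the Arzel\`a--Ascoli theorem, the family $aZ/\sqrt N$ is exponentially tight in $\Cb([0,T]:H^{2-k})$.

\medskip\noindent\emph{The initial field.}
Fix a smooth $\phi$ and let $\bar Y=Y_0(\phi)-\E Y_0(\phi)$. If $s=s_n\to0$, then $\E e^{s\bar Y}\ge1$, while $\E[\one_{\Omega_n^c}e^{s\bar Y}]\le e^{-N/2+o(N)}$ by the Cauchy--Schwarz inequality and \eqref{mgf}. Hence
\begin{equation}\label{mgf2}
\log\E'e^{sY_0(\phi)}=\frac{s^2N}2\int_\T\chi(\rho_0)\phi^2\,dx+O\big(|s|n^{d-2}+s^2n^{d-1}+|s|^3N\big)+o(1).
\end{equation}

\medskip\noindent\emph{Finite-dimensional distributions.}
Any finite linear combination $\mathcal Z$ of the variables $Z_t(\phi)$, with $\phi$ smooth, has the form $\mathcal Z=Y_0(\varphi)+M_T(\phi_\cdot)$, where $\varphi$ is smooth and $s\mapsto\phi_s$ is a step function with smooth values. Put
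\[
\varsigma_0^2=\int_\T\chi(\rho_0)\varphi^2,\qquad\varsigma_1^2=2\int_0^T\!\!\int_\T\rho_s|\nabla\phi_s|^2,\qquad\varsigma^2=\varsigma_0^2+\varsigma_1^2,
\]
and $\mathcal V=\frac12\epsilon^2(\lan M(\phi_\cdot)\ran_T-N\varsigma_1^2)$. Under $\Pb'$ the quadratic variation is bounded, so the stochastic exponential of any multiple of $M(\phi_\cdot)$ is a martingale. Together with \eqref{mgf2} and \eqref{eps}, this gives for each fixed $p>0$
\begin{equation}\label{tilt}
a^2\log\E'\exp\big(p\epsilon\mathcal Z-p^2\mathcal V\big)\to p^2\varsigma^2/2 .
\end{equation}
By \eqref{qv}, for each fixed $q>0$,
\[
q|\mathcal V|\le Cq\,\epsilon^2\int_0^T\sqrt{N\Theta_s}\,ds\le\epsilon\int_0^T\Theta_s\,ds+Cq^2\epsilon^3N .
\]
Proposition~\ref{prop:dyn}, Jensen's inequality and \eqref{eps} then show that
\[
0\le a^2\log\E'e^{q|\mathcal V|}\le Ca^2\epsilon\,r_n+Cq^2\epsilon\to0 .
\]
For conjugate exponents $p,p'>1$, H\"older's inequality gives
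\begin{align*}
\E'e^{\epsilon\mathcal Z}&\le\big(\E'e^{p\epsilon\mathcal Z-p^2\mathcal V}\big)^{1/p}\big(\E'e^{pp'|\mathcal V|}\big)^{1/p'},\\
\E'e^{\epsilon\mathcal Z/p-\mathcal V/p^2}&\le\big(\E'e^{\epsilon\mathcal Z}\big)^{1/p}\big(\E'e^{p'|\mathcal V|}\big)^{1/p'}.
\end{align*}
Using \eqref{tilt} and letting $p\downarrow1$, we obtain $a^2\log\E'e^{\epsilon\mathcal Z}\to\varsigma^2/2$.

\medskip\noindent\emph{Conclusion.}
Let $\mathcal W_0$ be a white noise on $\T$ and $\mathcal W$ an independent $\R^d$-valued white noise on $[0,T]\times\T$. Consider the Gaussian element of $\Cb([0,T]:H^{2-k})$ given by
\[
\bar Z_t(\phi)=\mathcal W_0\big(\sqrt{\chi(\rho_0)}\,\phi\big)+\mathcal W\big(\one_{[0,t]}\sqrt{2\rho}\,\nabla\phi\big).
\]
The families $a\bar Z$ and $aZ/\sqrt N$ are exponentially tight, and their finite-dimensional projections have the same limiting logarithmic moment generating functions, which are quadratic. By the G\"artner--Ellis theorem, the Dawson--G\"artner theorem and the inverse contraction principle \cite[Theorems 2.3.6, 4.6.1 and 4.2.4]{DZ}, they satisfy the same LDP. By Schilder's theorem for Gaussian measures \cite[Section 3.4]{DS}, the rate at a path $\zeta$ is the infimum of $\frac12\|f\|_{L^2}^2+\frac12\|g\|_{L^2}^2$ over all $(f,g)$ for which $\zeta_t(\phi)$ equals the sum of the last two terms of \eqref{control}. The contraction principle for $\Gamma$ and exponential equivalence \cite[Theorems 4.2.1 and 4.2.13]{DZ} give the LDP for $\xi^n$ with rate function \eqref{rate}.\qed

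\subsection{Proof of Theorem~\ref{thm:cramer}}

Here $r_n=N^{1/3}$, and constants may depend on $\phi$ and $t$. Normalize $\phi$ so that $\sigma=1$. Since $\phi$ is not constant, $\sigma_1>0$. It suffices to treat an arbitrary sequence $0\le x=o(N^{1/6})$.

Apply \eqref{decomp} on $[0,t]$ to $\phi_{\cdot,t}$. This gives
\[
N^{-1/2}Y_t(\phi)=U+N^{-1/2}M_t(\phi_{\cdot,t})+N^{-1/2}R_t(\phi_{\cdot,t}),\qquad U=N^{-1/2}Y_0(\phi_{0,t}).
\]
By the Dambis--Dubins--Schwarz theorem, on an extended probability space the martingale term equals $B(\tau)$, where $\tau=\lan M(\phi_{\cdot,t})\ran_t/N$ and $B$ is a Brownian motion independent of $\eta_0$. By Propositions~\ref{prop:dyn} and~\ref{prop:lin}, outside an event of probability at most $2\exp(-N^{1/3})=o(\bar\Phi(x))$ we have
\[
|R_t(\phi_{\cdot,t})|+\int_0^T\Theta_s\,ds\le CN^{1/3}.
\]
By \eqref{qv} we then also have $|\tau-\sigma_1^2|\le\delta$, where $\delta=C_6N^{-1/3}$ for a suitable constant $C_6$. Put
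\[
G=B(\sigma_1^2-\delta),\qquad G'=\delta^{-1/2}\sup_{0\le s\le2\delta}\big|B(\sigma_1^2-\delta+s)-G\big| .
\]
The variables $U,G,G'$ are independent, and $G'$ has a fixed law with all exponential moments. Outside the exceptional event, $N^{-1/2}Y_t(\phi)$ lies between the two variables
\[
\Upsilon=U+G\pm CN^{-1/6}(1+G').
\]
So it suffices to show that $\Pb'(\Upsilon\ge x)/\bar\Phi(x)\to1$ for either sign.

Let $|s|=o(N^{1/6})$. Since $d\le3$, the quantities $|s|n^{d/2-2}$, $s^2/n$, $|s|^3N^{-1/2}$ and $s^2\delta$ all tend to zero. By \eqref{mgf2} and independence,
\begin{equation}\label{mgf3}
\E'e^{s\Upsilon}=e^{s^2/2}(1+o(1)).
\end{equation}
Following Cram\'er, tilt the law by $e^{x\Upsilon}$, and let $f_n$ be the density of $\Upsilon-x$ under the tilted law. Let $\varphi$ be the standard normal density. By \eqref{mgf3}, applied at $x$ and at $x+s$ for fixed $s$, the moment generating function of $f_n$ converges to that of $\varphi$. Hence $f_n\to\varphi$ weakly. Under the tilted law $U,G,G'$ remain independent, and $G$ is still normal with variance $\sigma_1^2-\delta$. So the $f_n$ are uniformly Lipschitz. It follows that $f_n\to\varphi$ pointwise, hence in $L^1$, and hence uniformly. Now
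\[
\Pb'(\Upsilon\ge x)=e^{-x^2}\,\E'e^{x\Upsilon}\int_0^\infty e^{-xy}f_n(y)\,dy,\qquad\bar\Phi(x)=e^{-x^2/2}\int_0^\infty e^{-xy}\varphi(y)\,dy .
\]
The two integrals differ by at most $\min(\|f_n-\varphi\|_{L^1},\|f_n-\varphi\|_\infty/x)=o(1/(1+x))$, and the second is at least $\gamma/(1+x)$. With \eqref{mgf3} this proves the theorem.\qed

\appendix

\section{Proof of Remark~\ref{rem:cond}(ii)}\label{app:1d}

We use the exchange argument of van den Berg \cite{vdB}. Let $\Lambda=[p,q]$, and let $\eta,\eta'$ be independent samples with activities $z,z'$ as in Condition~\ref{c2}. Consider the intervals $[p-j,p-j+1)$ and $(q+j-1,q+j]$ for integers $1\le j\le r$. Given everything outside it, each interval is empty for both samples with probability at least $e^{-2z_*}$. So, except on an event of probability at most $2(1-e^{-2z_*})^{\lfloor r\rfloor}$, there is a jointly empty interval on each side of $\Lambda$.

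In that case, take the outermost such interval on each side and exchange the parts of $\eta$ and $\eta'$ lying between them. This map preserves $\eta+\eta'$, so it is an involution. It preserves the joint law, because no interaction crosses an empty unit interval and $z=z'$ between the two intervals. It interchanges $\eta|_\Lambda$ and $\eta'|_\Lambda$. Their laws are therefore within $2(1-e^{-2z_*})^{\lfloor r\rfloor}$ in total variation.\qed

\section{Proof of Theorem~\ref{thm:mdp}(b)}\label{app:sharp}

Let $\psi$ have constant activity $z\le z_*$ on $\T_n$, which we identify with $[-n/2,n/2)^d$. By \eqref{gnz}, $\Cov_\psi(c(0,\cdot),\eta(\theta))=\int\theta(y)\,g_z(y)\,dy$, where
\[
g_z(y)=e^{-V(y)}\,\psi[c(0,\cdot)c(y,\cdot)]-\psi[c(0,\cdot)]^2 .
\]
Lemma~\ref{lem:cum} gives $|g_z(y)|\le Cz^2e^{-\gamma|y|}$. Since $c(y,\cdot)=z$ with probability at least $1-2^dz$, we also have $|z^{-2}g_z(y)+1-e^{-V(y)}|\le Cz$. So $\kappa_n(z)=\int y_1^2\,g_z(y)\,dy$ satisfies
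\[
z^{-2}\kappa_n(z)\to-\int y_1^2\big(1-e^{-V(y)}\big)dy<0\quad\text{as }z\to0,\text{ uniformly in large }n .
\]
Fix $\bar\lambda<\log z_*-1$ and $\kappa>0$ such that $\kappa_n(e^\lambda)\le-\kappa$ whenever $|\lambda-\bar\lambda|\le1$.

Take $\rho_0=\varrho(\lambda_0)$, where $\lambda_0=\bar\lambda+s\phi$, $\phi(x)=\cos(2\pi x_1)$ and $s\in(0,1)$. Condition~\ref{c3} holds by Remark~\ref{rem:cond}(iii). In the proof of Lemma~\ref{lem:loc} we now have $|f''|\le Cs^2n^{-2}$, with $C$ independent of $s$. The even part of $\theta$ about $x$, evaluated at $x+y$, equals $-2\pi^2s\,\phi^n(x)\,y_1^2/n^2+O(|y|^4/n^4)$. Therefore, uniformly in $x$,
\[
n^2\big(\bar c(x)-\rho_0^n(x)\big)=-2\pi^2s\,\kappa_n\big(e^{\lambda_0^n(x)}\big)\,\phi^n(x)+O(s^2)+o(1).
\]
Fix $s$ small and integrate against $\phi^n$. This gives $\E Y_0(\phi)\ge\gamma n^{d-2}$.

Thus $\xi^n_0(\phi)$ has mean at least $\gamma\,a(n)n^{d/2-2}$, and its variance is $O(a^2(n))$. If \eqref{scale2} fails, $\xi^n_0(\phi)$ does not tend to $0$ in probability. The LDP would force it to do so, since \eqref{rate} gives $I(\xi)\ge\gamma\,\xi_0(\phi)^2$.\qed

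\end{document}
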